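# Average linkage rounds the hierarchical correlation clustering LP

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Kao, Lee and Lee gave a 25.7846-approximation algorithm for hierarchical correlation clustering. We give a short, self-contained proof of their theorem, with the better ratio $109/9<12.12$. The algorithm solves the standard linear program. It then goes through the layers from bottom to top, merging any two clusters whose average LP distance is at most $1/5$. The analysis is one elementary inequality, applied twice.

## 1. Introduction

### The problem

An instance of *hierarchical correlation clustering* consists of a finite set $V$ and layers $t=1,\dots,\ell$. Layer $t$ has a weight $\delta_t\ge 0$ and labels each pair of distinct points $+$ or $-$. The labels in different layers may be unrelated.

A solution is a sequence of partitions $\mathcal P_1,\dots,\mathcal P_\ell$ of $V$ such that $\mathcal P_t$ refines $\mathcal P_{t+1}$ for all $t<\ell$. A *disagreement* in layer $t$ is a $+$ pair that $\mathcal P_t$ separates, or a $-$ pair that $\mathcal P_t$ keeps together. It costs $\delta_t$. The goal is to minimize the total cost.

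### Previous results

Ailon and Charikar [1] introduced the standard LP relaxation in their work on fitting ultrametrics. They obtained an $O(\log n\log\log n)$-approximation, where $n=|V|$. Cohen-Addad, Das, Kipouridis, Parotsidis and Thorup [4] gave the first constant ratio, which exceeds 1000 according to [2]. The best previous ratio we know of is the main theorem of An, Kao, Lee and Lee.

> **Theorem** ([2, Theorem 1]). There is a 25.7846-approximation algorithm for hierarchical correlation clustering.

We know of no constant-factor proof other than those of [4] and [2]. Both first compute a pre-clustering of each layer. They then merge clusters bottom-up, maintain a small-diameter "core" in each cluster, and bound the size of a cluster in terms of its core.

### What is new

**Theorem 1.** *There is a deterministic polynomial-time $\frac{109}{9}$-approximation algorithm for hierarchical correlation clustering. More precisely, any feasible solution of the standard LP can be rounded so that, in every layer, the number of disagreements is at most $\frac{109}{9}$ times the fractional number of disagreements in that layer.*

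Since $109/9<25.7846$, this implies the theorem of [2].

Our main contribution is the simpler proof. The proof in [2] has four parts:

1. a property of optimal LP solutions, derived by LP duality;
2. a pre-clustering algorithm and the analysis of its cuts;
3. cardinality bounds for cores, derived by a traversal of the merge tree;
4. a case analysis with two numerically tuned parameters, which counts the disagreements.

We need none of these. Our rounding has a single rule and never looks at the labels or the weights. Sections 2 and 3 contain the whole proof. The only outside fact it uses is that linear programs can be solved in polynomial time.

### Sources of ideas

The LP is from [1], and rounding it bottom-up follows [4]. Average linkage is the classical method of Sokal and Michener [6]. Testing an average LP distance against a threshold appears in the single-layer rounding of Charikar, Guruswami and Wirth [3]. Yim and Gilbert [7] obtained a different layer-by-layer guarantee, for nested inputs and in terms of the number of bad triangles. The reweighting step in Lemma 2, which makes an average exactly equal to a threshold, is modeled on F. Riesz's rising sun lemma (see [5]).

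## 2. The algorithm

For a symmetric function $z$ on pairs of points, let $\|z\|=\sum_{\{u,v\}}|z(u,v)|$, summed over unordered pairs of distinct points.

Put $b_t(u,v)=0$ if $\{u,v\}$ is labeled $+$ in layer $t$, and $b_t(u,v)=1$ otherwise. Given $\mathcal P_t$, put $y_t(u,v)=0$ if $u$ and $v$ lie in the same part, and $y_t(u,v)=1$ otherwise. Layer $t$ then has exactly $\|y_t-b_t\|$ disagreements.

The standard relaxation is

$$
\begin{aligned}
\text{minimize}\quad & \sum_{t=1}^{\ell}\delta_t\,\|x_t-b_t\|\\
\text{subject to}\quad & x_t:V\times V\to[0,1]\ \text{ is a pseudometric for each } t,\\
& x_1\ge x_2\ge\dots\ge x_\ell\ \text{ pointwise}.
\end{aligned}
$$

Here a pseudometric is symmetric, vanishes on the diagonal, and satisfies the triangle inequality. This is a linear program, because $|x-b|$ equals $x$ when $b=0$ and $1-x$ when $b=1$. We call $\|x_t-b_t\|$ the *fractional number of disagreements* in layer $t$. Every solution of the clustering problem gives a feasible point $(y_t)$, so the LP optimum is at most the optimal cost.

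We write $\mathbb E_{u\in A}$ for the average over a nonempty set $A$. For a pseudometric $d$ and nonempty sets $A,B$, let

$$
d(u,B)=\mathbb E_{v\in B}\,d(u,v),\qquad d(A,B)=\mathbb E_{u\in A}\,\mathbb E_{v\in B}\,d(u,v).
$$

We allow $A=B$, in which case the average includes the terms with $u=v$.

> **Rounding a feasible solution $(x_t)$.** Start with all points as singleton clusters. For $t=1,\dots,\ell$:
>
> 1. While there are distinct clusters $A,B$ with $x_t(A,B)\le\frac15$, replace any two such clusters by their union.
> 2. Let $\mathcal P_t$ be the current partition.

Clusters are only ever merged, so $\mathcal P_t$ refines $\mathcal P_{t+1}$. There are at most $n-1$ merges in total, so the rounding takes polynomial time.

## 3. The analysis

Fix a layer $t$, and write $d=x_t$, $y=y_t$ and $b=b_t$. For $z\in[0,1]$, let

$$
\varphi(z)=\min\{z,\,1-z\}=\tfrac12-\left|z-\tfrac12\right|.
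$$

Whatever its label, a pair $\{u,v\}$ contributes at least $\varphi(d(u,v))$ to $\|d-b\|$. We will bound the rounding error $\|y-d\|$ by a constant times the sum of these quantities.

Define *linked* sets recursively. A set is linked if it is a singleton, or if it is the union of two disjoint linked sets $A,B$ with $d(A,B)\le\frac15$. We need two facts.

**(F1)** *Every cluster that exists at any time up to the end of layer $t$ is linked.* Indeed, if $A$ and $B$ are merged in layer $s\le t$, then $d(A,B)\le x_s(A,B)\le\frac15$.

**(F2)** *Every linked set $C$ satisfies $d(C,C)\le\frac15$.* This is clear for singletons. For $C=A\cup B$ as in the definition, it follows by induction, because $d(C,C)$ is a convex combination of $d(A,A)$, $d(A,B)$ and $d(B,B)$.

Call $f:V\to[0,1]$ *Lipschitz* if $|f(u)-f(v)|\le d(u,v)$ for all $u,v$. Since $\varphi$ is concave, Jensen's inequality gives $\mathbb E\,\varphi(f)\le\varphi(\mathbb E f)$. On a linked set, the reverse inequality holds up to a constant.

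**Lemma 2.** *If $C$ is linked and $f:V\to[0,1]$ is Lipschitz, then*

$$
\mathbb E_{u\in C}\,\varphi(f(u))\ \ge\ \tfrac35\,\varphi\big(\mathbb E_{u\in C}f(u)\big).
$$

*Proof.* Write $f_S=\mathbb E_{u\in S}f(u)$. Replacing $f$ by $1-f$ changes neither side, so we may assume $f_C\le\frac12$. Then $\varphi(f_C)=f_C$. With $g(u)=\varphi(f(u))-\frac35f(u)$, it therefore suffices to prove that

$$
\sum_{u\in S}g(u)\ge0\qquad\text{for every linked set $S$ with } f_S\le\tfrac12 .
$$

We use induction on $|S|$. If $S=\{u\}$, then $g(u)=\frac25f(u)\ge0$.

Otherwise $S=A\cup B$, where $A,B$ are disjoint and linked and $d(A,B)\le\frac15$. Name them so that $f_A\le f_B$. Then $f_A\le\frac12$, so $\sum_A g\ge0$ by induction. If also $f_B\le\frac12$, then $\sum_B g\ge0$ by induction, and we are done.

So suppose $f_B>\frac12$. Give each point of $A$ weight $\lambda$ and each point of $B$ weight $1$. The weighted mean of $f$ is $f_B>\frac12$ at $\lambda=0$ and $f_S\le\frac12$ at $\lambda=1$. Choose $\lambda\in(0,1]$ so that it is exactly $\frac12$.

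Draw $u,v\in S$ independently, with probabilities proportional to the weights. Then $\mathbb E\,d(u,v)$ is a convex combination of $d(A,A)$, $d(A,B)$ and $d(B,B)$, so it is at most $\frac15$ by (F2). Since $\mathbb E f(v)=\frac12$,

$$
\mathbb E\left|f(u)-\tfrac12\right|
=\mathbb E_u\big|\mathbb E_v[f(u)-f(v)]\big|
\le\mathbb E\,d(u,v)\le\tfrac15 .
$$

Consequently,

$$
\mathbb E\,g(u)=\tfrac12-\mathbb E\left|f(u)-\tfrac12\right|-\tfrac35\,\mathbb E f(u)\ \ge\ \tfrac12-\tfrac15-\tfrac3{10}=0 .
$$

This says that $\lambda\sum_A g+\sum_B g\ge0$. Adding $(1-\lambda)\sum_A g\ge0$ gives $\sum_S g\ge0$. ∎

**Proof of Theorem 1.** Let $A$ and $B$ be linked. By the triangle inequality, the functions $v\mapsto d(u,v)$ (for fixed $u$) and $u\mapsto d(u,B)$ are Lipschitz. Applying Lemma 2 first on $B$ and then on $A$ gives

$$
\mathbb E_{u\in A}\mathbb E_{v\in B}\,\varphi(d(u,v))
\ \ge\ \tfrac35\,\mathbb E_{u\in A}\,\varphi(d(u,B))
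\ \ge\ \tfrac9{25}\,\varphi(d(A,B)). \tag{1}
$$

Call an unordered pair of clusters $\{A,B\}$ a *block* in either of the following two cases. In each case we bound the average of $|y-d|$ over $A\times B$ in terms of $\mu=d(A,B)$.

* *$A$ and $B$ were merged with each other in some layer $s\le t$.* Then $y=0$ on $A\times B$, and $\mu\le x_s(A,B)\le\frac15$. The average of $|y-d|$ is $\mu=\varphi(\mu)$.
* *$A$ and $B$ are distinct parts of $\mathcal P_t$.* Then $y=1$ on $A\times B$, and $\mu>\frac15$ because the loop of layer $t$ has stopped. The average of $|y-d|$ is $1-\mu\le4\min\{\mu,1-\mu\}=4\varphi(\mu)$.

In both cases $A$ and $B$ are linked, by (F1). So by (1), every block satisfies

$$
\sum_{u\in A,\,v\in B}|y(u,v)-d(u,v)|
\ \le\ 4\,|A||B|\,\varphi(\mu)
\ \le\ \frac{100}{9}\sum_{u\in A,\,v\in B}\varphi(d(u,v)). \tag{2}
$$

For every pair of distinct points, exactly one block $\{A,B\}$ has one of the points in $A$ and the other in $B$. If the points lie in the same part of $\mathcal P_t$, it is the merge that first put them together. Otherwise it consists of their two parts. Summing (2) over all blocks therefore gives

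$$
\|y-d\|\ \le\ \frac{100}{9}\sum_{\{u,v\}}\varphi(d(u,v))\ \le\ \frac{100}{9}\,\|d-b\| .
$$

Hence, in every layer $t$,

$$
\|y_t-b_t\|\ \le\ \|y_t-x_t\|+\|x_t-b_t\|\ \le\ \frac{109}{9}\,\|x_t-b_t\| .
$$

Finally, take $(x_t)$ to be an optimal LP solution, multiply by $\delta_t$, and sum over $t$. The output costs at most $\frac{109}{9}$ times the LP optimum, and so at most $\frac{109}{9}$ times the optimal cost. ∎

## 4. Consequences

**The worst layer.** Because the guarantee holds in each layer separately, the same rounding gives a $\frac{109}{9}$-approximation for minimizing $\max_t\delta_t\|y_t-b_t\|$. Minimize $\max_t\delta_t\|x_t-b_t\|$ over the same feasible region, which is again a linear program, and round the result.

**Fitting ultrametrics and tree metrics.** In these problems we are given $D:\binom V2\to\mathbb R_{>0}$. We seek an ultrametric, or a tree metric, $T$ that minimizes $\|T-D\|$. It is known that a polynomial-time $\rho$-approximation for hierarchical correlation clustering gives a $\rho$-approximation for ultrametrics and a $(3+o(1))\rho$-approximation for tree metrics; see [4, inequalities (A) and (B)] and the references there. Theorem 1 therefore gives the ratios $\frac{109}{9}$ and $\frac{109}{3}+o(1)$ for these two problems.

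## References

[1] N. Ailon and M. Charikar. Fitting tree metrics: Hierarchical clustering and phylogeny. *SIAM Journal on Computing* 40(5):1275–1291, 2011.

[2] H.-C. An, M.-J. Kao, C. Lee and M.-T. Lee. Handling LP-rounding for hierarchical clustering and fitting distances by ultrametrics. arXiv:2504.06700, 2025.

[3] M. Charikar, V. Guruswami and A. Wirth. Clustering with qualitative information. *Journal of Computer and System Sciences* 71(3):360–383, 2005.

[4] V. Cohen-Addad, D. Das, E. Kipouridis, N. Parotsidis and M. Thorup. Fitting distances by tree metrics minimizing the total error within a constant factor. *Journal of the ACM* 71(2), 2024. Preliminary version in FOCS 2021; arXiv:2110.02807.

[5] A. A. Korenovskyy, A. K. Lerner and A. M. Stokolos. On multidimensional F. Riesz's "Rising Sun" lemma. arXiv:math/0308211, 2003.

[6] R. R. Sokal and C. D. Michener. A statistical method for evaluating systematic relationships. *University of Kansas Science Bulletin* 38:1409–1438, 1958.

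[7] J.-H. Yim and A. C. Gilbert. Fitting trees to $\ell_1$-hyperbolic distances. NeurIPS 2023; arXiv:2409.01010.
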